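\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{An elementary characterization of near-complete\\ strong external difference families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jedwab and Li proved that a nontrivial near-complete strong external difference family in an abelian group either comes from a Paley-type partial difference set or has parameters $(243,11,22,20)$, and that the second possibility occurs in $\Z_3^5$. Their proof depends on the classification of abelian partial difference sets with $\la-\mu=-1$, and on a computer calculation with the Mathieu group $M_{11}$. We give a short, self-contained proof of the whole theorem. The parameters are determined by basic properties of characters and a count of the elements of one subgroup. The example is verified by one congruence and Parseval's identity.
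\end{abstract}

\section{Introduction}
\label{sec-intro}

Throughout, $G$ is a finite abelian group of order $v$, written multiplicatively. A subset $D$ of $G$ is identified with the sum of its elements in the group ring $\Z[G]$, and $D^{(-1)}$ denotes the sum of their inverses. An integer in a group ring equation stands for that multiple of the identity $1$. For integers $m\ge2$ and $\la\ge1$, a collection of pairwise disjoint $k$-subsets $D_1,\dots,D_m$ of $G$ is a $(v,m,k,\la)$-\emph{strong external difference family} (SEDF) if
\begin{equation}\label{eqn-sedf}
D_j\sum_{i\ne j}D_i^{(-1)}=\la(G-1)
\end{equation}
holds for every $j$. The SEDF is \emph{nontrivial} if $k>1$, and \emph{near-complete} if $v=km+1$. After a translation, the sets of a near-complete SEDF partition $G\setminus\{1\}$.

A $k$-subset $D$ of $G\setminus\{1\}$ is a $(v,k,\la',\mu)$-\emph{partial difference set} (PDS) if
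\begin{equation}\label{eqn-pds}
DD^{(-1)}=(k-\mu)+\la'D+\mu(G-D).
\end{equation}
It is called \emph{regular} when $D^{(-1)}=D$, and \emph{nontrivial} when neither $D\cup\{1\}$ nor $G\setminus D$ is a subgroup.

SEDFs originate in the work of Paterson and Stinson \cite{PS} on algebraic manipulation detection codes. Jedwab and Li \cite[Theorem 3.1]{JL} determined the parameters of the nontrivial near-complete ones. They observed that each set of such a family is a PDS with $\la'=\mu-1$, and then applied the following theorem of Arasu, Jungnickel, Ma and Pott, which we quote only for comparison.

\begin{proposition}[\cite{AJMP}]\label{prop-AJMP}
Up to complementation in $G\setminus\{1\}$, a nontrivial regular $(v,k,\mu-1,\mu)$-PDS in an abelian group $G$ has parameters $(v,\frac{v-1}{2},\frac{v-5}{4},\frac{v-1}{4})$ or $(243,22,1,2)$.
\end{proposition}

The difficulty of the characterization lies in Proposition~\ref{prop-AJMP}, whose proof uses both structure theorems for PDSs and results on Diophantine equations. The related discussions in \cite{WYF,WYFF} rely on the same proposition, and we know of no earlier proof that avoids it.

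The existence of a $(243,11,22,20)$-SEDF in $\Z_3^5$ has been established in the following ways:
\begin{enumerate}[(1)]
\item from the action of $M_{11}$ on $\mathrm{PG}(4,3)$, with the help of a computer \cite[Section 3]{JL};
\item from the cyclotomic classes of order $11$ in $\F_{243}$, by calculating with an explicit primitive element \cite{WYF};
\item from the same classes, by intersecting translates of a Singer difference set \cite[Example 5.2]{HJP}.
\end{enumerate}

This paper proves the theorem of Jedwab and Li without Proposition~\ref{prop-AJMP} and without these calculations. The saving in the characterization comes from studying the $m$ sets together. Adding their character values leaves a single free parameter, and adding the sizes of their intersections with a subgroup then determines it.
Section~\ref{sec-char} records the facts about characters that we use.
Section~\ref{sec-near} states the theorem and proves the characterization.
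Section~\ref{sec-example} proves the existence statement.

\section{Character sums}
\label{sec-char}

Write $\wh G$ for the group of complex characters of $G$, regarded also as ring homomorphisms on $\Z[G]$, and $\chi_0$ for the principal character. Recall that $\chi(G)=0$ when $\chi\ne\chi_0$. For a subgroup $H$ of $G$, let $H^\perp$ be the set of characters that are principal on $H$. Put $\zeta_p=e^{2\pi i/p}$. The following facts are standard.

\begin{proposition}\label{prop-char}
Let $A=\sum_{g\in G}c_gg\in\Z[G]$.
\begin{enumerate}[(1)]
\item For each subgroup $H$ of $G$, we have $\sum_{\chi\in H^\perp}\chi(A)=|G:H|\sum_{h\in H}c_h$.
\item The values $\chi(A)$ determine $A$, and $\sum_{\chi\in\wh G}|\chi(A)|^2=v\sum_{g\in G}c_g^2$ (Parseval's identity).
\item If $\chi$ has prime order $p$ and $\chi(A)\in\Z$, then $\chi(A)\equiv\chi_0(A)\pmod p$.
\end{enumerate}
\end{proposition}

\begin{proof}
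By orthogonality, $\sum_{\chi\in H^\perp}\chi(g)$ is $|G:H|$ for $g\in H$ and is $0$ otherwise. This gives (1). For (2), apply (1) with $H=\{1\}$ to $Ag^{-1}$ and to $AA^{(-1)}$. For (3), the minimal polynomial $1+x+\dots+x^{p-1}$ of $\zeta_p$ takes the value $p$ at $x=1$. Hence $\zeta_p\mapsto1$ defines a ring homomorphism $\Z[\zeta_p]\to\Z/p\Z$, which sends $\chi(A)$ to the class of $\chi_0(A)$.
\end{proof}

\section{The parameters of a near-complete SEDF}
\label{sec-near}

The result to be proved is the following.

\begin{theorem}[{Jedwab and Li \cite[Theorem 3.1]{JL}}]\label{thm-main}
Let $G$ be an abelian group of order $v=km+1$, where $k,m\ge2$, and let $D_1,\dots,D_m$ be $k$-subsets that partition $G\setminus\{1\}$. These sets form a $(v,m,k,\la)$-SEDF (necessarily nontrivial and near-complete) if and only if one of the following holds:
\begin{enumerate}[(1)]
\item $v\equiv1\pmod4$, $(v,m,k,\la)=(v,2,\frac{v-1}{2},\frac{v-1}{4})$, and $D_1$ is a nontrivial regular $(v,\frac{v-1}{2},\frac{v-5}{4},\frac{v-1}{4})$-PDS;
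\item $(v,m,k,\la)=(243,11,22,20)$, and every $D_j$ is a nontrivial regular $(243,22,1,2)$-PDS.
\end{enumerate}
Moreover, case (2) occurs in $\Z_3^5$.
\end{theorem}

The case $m=2$ goes back to Ding \cite{D} and to Huczynska and Paterson \cite{HP}; see also \cite{DHM}. For the remainder of this section, $D_1,\dots,D_m$ is a partition as in Theorem~\ref{thm-main}, $\la$ is a positive integer, and
\[
\mu=k-\la.
\]
We begin with the easy translation between SEDFs and PDSs. It appears in \cite[Lemma 3.2]{JL}, and we include a direct proof.

\begin{lemma}\label{lem-pds}
For each $j$, equation \eqref{eqn-sedf} is equivalent to
\begin{equation}\label{eqn-quad}
D_jD_j^{(-1)}+D_j=\la+\mu G,
\end{equation}
and also to the statement that $D_j$ is a nontrivial regular $(v,k,\mu-1,\mu)$-PDS. If these conditions hold, then
\begin{equation}\label{eqn-count}
k=m\mu,\qquad \la=(m-1)\mu,\qquad v=m^2\mu+1.
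\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eqn-sedf} equals $D_j(G-1-D_j^{(-1)})=kG-D_j-D_jD_j^{(-1)}$. So \eqref{eqn-sedf} is equivalent to \eqref{eqn-quad}, which is \eqref{eqn-pds} with $\la'=\mu-1$.

Suppose these equations hold. Applying $\chi_0$ to \eqref{eqn-sedf} gives $k(m-1)=\la m$, from which \eqref{eqn-count} follows. In particular, $\mu\ge1$. All terms of \eqref{eqn-quad} other than $D_j$ are fixed by inversion, so $D_j^{(-1)}=D_j$. The set $D_j\cup\{1\}$ is not a subgroup, because the elements of the other sets $D_i$ have coefficient $\mu>0$ in $D_jD_j^{(-1)}$. Nor is $G\setminus D_j$, because $v/2<v-k<v$.
\end{proof}

The next result takes the place of Proposition~\ref{prop-AJMP}.

\begin{proposition}\label{prop-key}
If $D_1,\dots,D_m$ form a $(v,m,k,\la)$-SEDF with $m>2$, then $(v,m,k,\la)=(243,11,22,20)$.
\end{proposition}

\begin{proof}
Put $B_j=2D_j+1$ and $n=\sqrt{4\la+1}>1$. Since $D_j^{(-1)}=D_j$, equation \eqref{eqn-quad} says that $B_j^2=n^2+4\mu G$. Also $\sum_jB_j=2G+(m-2)$. Therefore
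\begin{equation}\label{eqn-signs}
\chi(B_j)=\pm n\quad\mbox{and}\quad\sum_{j=1}^m\chi(B_j)=m-2\qquad\mbox{for all $\chi\ne\chi_0$}.
\end{equation}

\begin{description}
\item[Step 1: reduction to one parameter.]
By \eqref{eqn-signs} we have $m-2=tn$ for an integer $t$, and $t\ge1$ because $m>2$. Thus $n=\sqrt{4\la+1}$ is rational, and so is an odd integer. Now \eqref{eqn-count} gives
\[
(n-1)(n+1)=4\la=4\mu(tn+1).
\]
Reduction modulo $n$ shows that $n$ divides $4\mu+1$, so $4\mu\ge n-1$. Since also $tn+1\ge n+1$, both inequalities must be equalities. Hence $n=4\mu+1$ and $m=n+2$, and substitution in \eqref{eqn-count} gives
\begin{equation}\label{eqn-family}
v=(\mu+1)n^2,\qquad \chi_0(B_j)=2k+1=(2\mu+1)n.
\end{equation}

\item[Step 2: $\mu+1$ is a power of $3$.]
Let $p$ be a prime divisor of $\mu+1$. Then $p$ divides $v$, so $G$ has a character $\chi$ of order $p$. The $m$ numbers $\chi(B_j)=\pm n$ have sum $m-2=n$, so both signs occur. Thus $\chi(D_j)$ takes both of the integer values $(-1\pm n)/2$ as $j$ varies. By Proposition~\ref{prop-char}~(3) each is congruent to $k$ modulo $p$, so $p$ divides their difference $n$. Therefore $p$ divides $4(\mu+1)-n=3$.

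\item[Step 3: counting in a subgroup.]
We may now write $\mu+1=3^e$ with $e\ge1$. Setting $q=4\cdot3^{e-1}-1$, we have
\[
n=3q,\qquad m=3q+2,\qquad v=3^{e+2}q^2.
\]
Suppose that $e\ge2$, so that $q$ is coprime to $3$. Let $H$ be a subgroup of $G$ of order $q^2$. By Proposition~\ref{prop-char}~(1),
\[
3^{e+2}\bigl(2|D_j\cap H|+1\bigr)=\sum_{\chi\in H^\perp}\chi(B_j).
\]
Every term on the right is an integer multiple of $n$, by \eqref{eqn-signs} and \eqref{eqn-family}. Hence $q$ divides $2|D_j\cap H|+1$, and so $|D_j\cap H|\ge(q-1)/2$ for every $j$. The sets $D_j\cap H$ partition $H\setminus\{1\}$, and $q>1$, so we reach the contradiction
\[
q^2-1\ \ge\ (3q+2)\,\frac{q-1}{2}\ >\ (q+1)(q-1).
\]
\end{description}
Therefore $e=1$. This gives $\mu=2$ and $m=11$, and \eqref{eqn-count} supplies the other parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose the sets form an SEDF. By Lemma~\ref{lem-pds}, each is a nontrivial regular $(v,k,\mu-1,\mu)$-PDS. If $m=2$, then \eqref{eqn-count} gives $(v,k,\la)=(4\mu+1,2\mu,\mu)$, so (1) holds. If $m>2$, then (2) holds by Proposition~\ref{prop-key}.

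Conversely, in case (2), Lemma~\ref{lem-pds} gives \eqref{eqn-sedf} for every $j$. In case (1) it gives $D_1D_2^{(-1)}=\la(G-1)$, and inverting the group elements gives $D_2D_1^{(-1)}=\la(G-1)$.

The existence statement is Proposition~\ref{prop-example} below.
\end{proof}

\section{The example in $\Z_3^5$}
\label{sec-example}

We use the cyclotomic classes proposed by Wen, Yang and Feng \cite{WYF}, but need neither a primitive element nor any cyclotomic numbers.

\begin{proposition}\label{prop-example}
Let $C$ be the subgroup of order $22$ of $\F_{243}^*$. The $11$ cosets of $C$ in $\F_{243}^*$ form a $(243,11,22,20)$-SEDF in the additive group $G\cong\Z_3^5$ of $\F_{243}$.
\end{proposition}

\begin{proof}
The characters of $G$ are $\chi_a(x)=\zeta_3^{\Tr(ax)}$ for $a\in\F_{243}$, where $\Tr(x)=\sum_{i=0}^4x^{3^i}\in\F_3$. The set $C$ is the disjoint union of $U$ and $-U$, where $U$ is the subgroup of order $11$. Let $w_a$ be the number of $u\in U$ with $\Tr(au)\ne0$. A pair $\{u,-u\}$ contributes $2$ to $\chi_a(C)$ if $\Tr(au)=0$, and $-1$ otherwise, so
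\[
\chi_a(C)=22-3w_a.
\]
The powers of $3$ modulo $11$ are $1,3,9,5,4$. Since $-1$ is not among them, $11$ never divides $3^i+3^j$, and so $\sum_{u\in U}u^{3^i+3^j}=0$. Every nonzero element of $\F_3$ has square $1$, so the image of $w_a$ in $\F_3$ is
\[
\sum_{u\in U}\Tr(au)^2=\sum_{i,j=0}^4a^{3^i+3^j}\sum_{u\in U}u^{3^i+3^j}=0.
\]
Let $B=2C+1\in\Z[G]$, where $1$ still denotes the identity of the group ring. Since $3$ divides $w_a$, the value $\chi_a(B)=45-6w_a$ is an odd multiple of $9$. In particular, $\chi_a(B)^2\ge81$. On the other hand, Parseval's identity gives
\[
\sum_{a\ne0}\chi_a(B)^2=243\,(4\cdot22+1)-45^2=242\cdot81.
\]
Hence $\chi_a(B)^2=81$, that is $\chi_a(C)^2+\chi_a(C)=20$, for every $a\ne0$.

Now let $D=\{bx: x\in C\}$ be any coset of $C$, so that $\chi_a(D)=\chi_{ab}(C)$ is real. Then $DD^{(-1)}+D$ takes the value $20$ at each nonprincipal character, and the value $22\cdot23=20+2\cdot243$ at $\chi_0$. By Proposition~\ref{prop-char}~(2) it equals $20+2G$. This is \eqref{eqn-quad} with $(\la,\mu)=(20,2)$, and Lemma~\ref{lem-pds} completes the proof.
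\end{proof}

\section{Concluding remarks}
\label{sec-conc}

We have proved Theorem~\ref{thm-main} from the textbook facts in Proposition~\ref{prop-char} and basic properties of finite fields. Each step in the proof of Proposition~\ref{prop-key} uses the partition, so the argument does not reprove Proposition~\ref{prop-AJMP}, which concerns a single PDS.

Several ingredients have earlier sources. Summing the character values over the sets of an SEDF is due to Martin and Stinson \cite{MS}, and the divisibility $n\mid m-2$ in Step~1 is a special case of \cite[Lemma 5.1]{JL}. Step~2 proves an instance of the known restriction on the prime divisors of $v$ for an abelian PDS (see \cite{Ma}); characters of prime order are applied to SEDFs in a similar way in \cite{BJWZ,LLP}. Step~3 was suggested by Ma's theorem on the intersection of a PDS with a subgroup whose order and index are coprime \cite[Theorem 7.1]{Ma}. What is added here is that the partition forces $m=n+2$, after which there are so many sets that a congruence for $|D_j\cap H|$ is enough to finish.

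The $(243,22,1,2)$-PDS was first obtained from the ternary Golay code by Berlekamp, van Lint and Seidel \cite{BLS}. The numbers $w_a$ of Section~\ref{sec-example} are the weights of the dual of that code, which is well known to be self-orthogonal and to have two nonzero weights; see \cite{CK,SW} for the theory of two-weight codes. Combining divisibility with a second moment is likewise a standard device for codes and difference sets. Section~\ref{sec-example} applies these classical ideas to the family of \cite{WYF}.

\end{document}
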